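# Elliptic elements in a Weyl group: a short proof of homogeneity

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $\mathbf k$ is an algebraically closed field of characteristic $p\ge0$, and $G$ is a connected reductive $\mathbf k$-group with flag variety $\mathcal B$, Weyl group $W$ and length function $l$. We write $B\xrightarrow{w}B'$ when two Borel subgroups have relative position $w$, and ${}^gB=gBg^{-1}$. For $g\in G$ and a conjugacy class $\gamma$ of $G$, put
$$\mathcal B_g^w=\{B\in\mathcal B;\ B\xrightarrow{w}{}^gB\},\qquad \mathfrak B_w^\gamma=\{(g,B);\ g\in\gamma,\ B\in\mathcal B^w_g\}.$$
Fix an elliptic conjugacy class $C$ of $W$, that is, one without the eigenvalue $1$ in the reflection representation. Let $C_{min}$ be its set of elements of minimal length, and let $\Phi(C)$ be the unipotent class attached to it in [L5, 4.1]. We give a new proof of the main theorem of [L7].

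**Theorem 0.2** (Lusztig). *For every $p$ and every $w\in C_{min}$, the group $G$ acts transitively on $\mathfrak B_w^{\Phi(C)}$.*

**0.3.** The proof in [L7] has two hard parts. For orthogonal groups with $p\neq2$ there is a long recursive computation of inner products. For exceptional groups there is a computer calculation with Hecke algebra characters and Green functions. We need neither.

Our starting point is that the number of orbits can be read from a class function on $W$ which depends neither on $p$ nor on the conjugacy class in $G$ (§1). This allows two changes.

- We may choose $p$. For classical groups we take $p=2$, where the proof is a short induction (§2).
- We may replace $\Phi(C)$ by a class which is not unipotent. For exceptional groups we take, as a rule, the class of a lift of $w$ (§3). Its elements have small finite order, and this forces them into the normalizer of a torus.

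The proof is completed in §4. It is not case-free: of the 59 elliptic classes of exceptional type, 52 are covered by one argument and the other seven need the additions in 3.6–3.8.

**0.4.** We use the following facts about $\Phi$, for $G$ semisimple and $w\in C_{min}$.

(a) *The Springer representation of $\Phi(C)$ is independent of $p$, and $\dim Z(g)=l(w)$ for $g\in\Phi(C)$* [L5, 4.1, 4.4(b)]. For bad $p$ the first assertion is the definition of $\Phi$.

(b) *If $p$ is not bad, $\Phi(C)$ is the only unipotent class whose elements satisfy $\mathcal B_g^w\neq\emptyset$ and $\dim Z(g)=l(w)$* [L5, 0.7].

We also use the Jordan type of $\Phi(C)$ for classical groups with $p=2$, recalled in 2.1. These facts identify the class $\Phi(C)$; for exceptional groups this identification was made in [L5] by computer. They give no upper bound for the number of orbits. We do not use the numerical results [L5, 1.2(d)] and [L6, 2.3], or any statement of [L7].

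**0.5.** The closest earlier work is [L6]. There Lusztig finds semisimple classes of codimension $l(w)$ which meet $BwB$ (by computer for exceptional groups), and observes that they are related to $\Phi(C)$ by truncated induction. He also finds the one case, in $E_8$, where a root element is needed as well; compare 3.8. What is added here is a direct proof of homogeneity for suitable such classes, and its transfer to $\Phi(C)$.

The counting method goes back to [L5, 1.2], and the function $h$ of 1.3 is the character $\Psi(C)$ of Lusztig and Yun [LY]. Lemma 1.2 follows the method of [L5, §5], and §2 condenses the easy case of [L7]. The positive system in 3.2 is of the kind used by Sevostyanov [Se] and by He and Nie [HN]. The normal form in 3.3 is as in [Se], and the factorization used there is the familiar one into Stokes factors. Lemma 3.4 is close to the results of Adams and He [AH] on orders of lifts.

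**0.6. Notation.** We write $Z(g)$ for the centralizer of $g$, and $N(g)$ for the number of $Z(g)$-orbits on $\mathcal B_g^w$. If $\gamma$ is the class of $g$, then $N(g)$ is also the number of $G$-orbits on $\mathfrak B_w^\gamma$, and the number of $B$-conjugacy classes in $\gamma\cap BwB$. The longest element of $W$ is $w_0$.

The Springer correspondence labels the irreducible representations of $W$ as $E_{u,\chi}$, with $u$ unipotent and $\chi$ an irreducible character of $Z(u)/Z(u)^0$. It is normalized so that $E_{1,1}$ is the sign representation.

## 1. Counting orbits

**1.1.** In this section $G$ is semisimple of rank $r$, with maximal torus $T$, and $w\in C_{min}$. Suppose that $l(xy)=l(x)+l(y)$ and $B'\xrightarrow{xy}B''$. There is a unique $B$ with $B'\xrightarrow{x}B\xrightarrow{y}B''$; we say that it is *between* $B'$ and $B''$. Comparing roots for a maximal torus of $B'\cap B''$ gives

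(a) $B\supset B'\cap B''$ and $\operatorname{Lie}B\subset\operatorname{Lie}B'+\operatorname{Lie}B''$.

The canonical projections $\pi_B:B\to T$ satisfy

(b) $\pi_{B'}=x\circ\pi_{B''}$ on $B'\cap B''$ whenever $B'\xrightarrow{x}B''$.

We recall two properties of $C_{min}$; see [GP, 3.2.7, §4.3], or [HN] for case-free proofs.

- Any two of its elements are joined by steps $xy\mapsto yx$ with $l(xy)=l(yx)=l(x)+l(y)$.
- It contains an element of which some power, taken in the braid monoid, is left divisible by $w_0$.

Each such step gives a $Z(g)$-equivariant isomorphism $\mathcal B_g^{xy}\to\mathcal B_g^{yx}$, sending $B$ to the corresponding Borel subgroup between $B$ and ${}^gB$. So we may always choose $w\in C_{min}$ as we like.

**Lemma 1.2.** *For any $g\in G$, the variety $\mathcal B_g^w$ is empty or smooth of pure dimension $l(w)$, and $Z(g)$ acts on it with finite isotropy groups.*

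*Proof.* Choose $w$ with the divisibility property. Let $B\in\mathcal B_g^w$ and $B_j={}^{g^j}B$. Consider the Borel subgroups which contain $\bigcap_jB_j$ and whose Lie algebra lies in $\sum_j\operatorname{Lie}B_j$. By 1.1(a) this set is closed under betweenness. So it contains the terms of a gallery refining $B_0,B_1,B_2,\dots$, and of any gallery obtained from this one by braid moves. Hence it contains a Borel subgroup opposed to $B$. Thus $\bigcap_j B_j$ lies in a torus and $\sum_j\operatorname{Lie}B_j=\operatorname{Lie}G$.

The group $Z(g)\cap B$ lies in $\bigcap_jB_j$, so $\pi_B$ is injective on it. By 1.1(b) its image lies in the finite group $T^w$.

The subspace $(1-\operatorname{Ad}g)\operatorname{Lie}G+\operatorname{Lie}B$ contains every $\operatorname{Lie}B_j$, so it is $\operatorname{Lie}G$. Therefore $x\mapsto x^{-1}gx$ is transversal at $x=1$ to $BgB$, which has codimension $\dim\mathcal B-l(w)$. ∎

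In particular $\mathcal B_g^w=\emptyset$ if $\dim Z(g)>l(w)$. If $\dim Z(g)=l(w)$, the connected components of $\mathcal B^w_g$ are the $Z(g)^0$-orbits.

**1.3.** For the rest of this section $\mathbf k=\overline{\mathbf F}_p$. Let $F$ be a split Frobenius map over $\mathbf F_q$, with $T$ split, where $q=p^e$ and $e$ is sufficiently divisible. The function $f(g)=|(\mathcal B_g^w)^F|$ on $G^F$ is the trace of $g$ composed with the Hecke operator $T_w$ on functions on $\mathcal B^F$. Thus
$$f=\sum_{E\in\operatorname{Irr}W}\operatorname{tr}(T_w,E_q)\,\rho_E,$$
where the $E_q$ are the simple Hecke modules and the $\rho_E$ are the corresponding unipotent characters.

For $y\in W$ let $T_y$ be a maximal torus of type $y$, with Deligne–Lusztig characters $R_y^\theta$. Define a class function on $W$ by
$$h(y)=\langle f,R_y^1\rangle/|T_y^F|.$$
Here $|T_y^F|=\det(q-y)$, and the multiplicities $\langle\rho_E,R_y^1\rangle$ depend only on the Coxeter group [L1, 4.23]. Hence:

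(a) *$h(y)$ is given by a rational function of $\sqrt q$ depending only on $w$, $y$ and the Coxeter group $W$.*

Let $s\in T^F$ be such that $H=Z(s)$ is connected. Let $W_s\subset W$ be the Weyl group of $H$, and let $Q_y^H$ $(y\in W_s)$ be its Green functions. Then
$$|H^F|^{-1}\sum_{u\in H^F\text{ unipotent}}f(su)\,Q_y^H(u)=h(y).\tag{b}$$
Indeed, the character formula [DL, 4.2] gives
$$\langle f,R_y^\theta\rangle=\sum_{t\in T_y^F}\theta(t)^{-1}\Big(|Z(t)^{0F}|^{-1}\sum_uf(tu)\,Q_{T_y}^{Z(t)^0}(u)\Big).$$
The left side vanishes for $\theta\ne1$ by [DL, 6.3]. So the expression in brackets is independent of $t$, and equals $h(y)$. Take $T_y\subset H$ and $t=s$.

**Lemma 1.4.** *Let $E'=E_{u,\chi}$ be an irreducible representation of $W_s$, with $u\in H$. Put $g=su$ and $d=(l(w)-r)/2$. If $\dim Z(g)\ge l(w)$, then*
$$q^{-d}\,\langle h,\operatorname{Ind}_{W_s}^WE'\rangle$$
*is the multiplicity of $\chi$ in the permutation representation of $A=Z(g)/Z(g)^0$ on the components of $\mathcal B_g^w$. In particular it is $\ge0$, it vanishes if $\mathcal B_g^w=\emptyset$, and it equals $N(g)$ if $\chi=1$.*

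*Proof.* Put $Q=|W_s|^{-1}\sum_y\operatorname{tr}(y,E')Q_y^H$. By 1.3(b),
$$\langle h,\operatorname{Ind}_{W_s}^WE'\rangle=|H^F|^{-1}\sum_{u'}f(su')Q(u').$$
For large $q$, in any characteristic, Green functions are traces on the cohomology of Springer fibres [L3, 1.14]. By Springer theory [L2], $Q$ is therefore supported on the closure of the $H$-class of $u$. On the rational class $u_a$ indexed by $a\in A$, its value is $q^{(\dim Z(g)-r)/2}\chi(a)$.

By 1.2, $f(su')=0$ for $u'$ in the boundary of the class, and also on the class itself if $\dim Z(g)>l(w)$. Suppose that $\dim Z(g)=l(w)$. By 1.2 and Lang's theorem, $f(su_a)$ is $|Z(su_a)^{0F}|$ times the number of components fixed by $a$. The rational class of $u_a$ has $|H^F|/(|Z(su_a)^{0F}|\,|Z_A(a)|)$ elements. Summing over the conjugacy classes of $A$ gives the result. ∎

**Corollary 1.5.** *For $g\in\Phi(C)$, the number $N(g)$ is independent of the prime $p$, and is at least $1$.*

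*Proof.* Apply 1.4 with $s=1$. By 0.4(a) and 1.3(a), there is a rational function of $\sqrt q$, independent of $p$, which takes the value $N(g)$ at infinitely many powers of $p$. It is therefore constant. The constant is nonzero by 0.4(b). ∎

**1.6.** Assume that $G$ is adjoint and $p$ is large. Let $G^*$ be the dual group; it is simply connected, with Weyl group $W$. Let $g=su$ be a Jordan decomposition in $G^*$, with $u$ a special unipotent element of $Z(s)$. Put $I=\operatorname{Ind}_{W_s}^WE_{u,1}$. We use the following general property of the Springer correspondence.

(a) *There is a unipotent $u_1\in G$ with $\dim Z(u_1)=\dim Z(g)$ such that $E_{u_1,1}$ occurs in $I$, and such that for each constituent $E_{u',\chi}$ of $I$, either $u'$ is conjugate to $u_1$ or $\dim Z(u')>\dim Z(u_1)$.*

This is the theorem on unipotent supports [L4, 10.7]; see also [AA]. It is applied to the character sheaf attached to $(s,E_{u,1})$, whose restriction to the unipotent variety corresponds to $I$. We need it only for $u=1$ and for a root element of a simply laced group; both are special.

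**Corollary 1.7.** *In the setting of 1.6, if $N(g)=1$ then Theorem 0.2 holds for $G$ and $C$.*

*Proof.* By 1.2 we have $\dim Z(g)=l(w)$. The function $h$ is the same for $G$ and $G^*$. Applied to $G^*$, Lemma 1.4 gives $q^{-d}\langle h,I\rangle=1$.

Now apply it to $G$, with $s=1$, and to each constituent of $I$. By 1.6(a) this writes $1$ as a sum of nonnegative integers. One of them is $N(u_1)$, and all of them vanish if $\mathcal B_{u_1}^w=\emptyset$. Hence $N(u_1)=1$, and $u_1\in\Phi(C)$ by 0.4(b). ∎

## 2. Isometry groups in characteristic 2

**2.1.** Let $p=2$. Let $V$ be a $2n$-dimensional space with a nondegenerate alternating form $(\,,)$ and a quadratic form $Q$. Either $Q=0$ (type $C$), or $Q$ has polar form $(\,,)$ (type $D$). Let $G$ be the identity component of the isometry group.

By a flag we mean a complete flag $V_*$ with $V_i^\perp=V_{2n-i}$ and $Q|_{V_n}=0$. The relative position of $V_*,V'_*$ is the permutation $w$ of $[1,2n]$ such that
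$$\dim(V_i\cap V_j')=|\{k\le j;\ w(k)\le i\}|.\tag{a}$$

Let $a_1\ge a_2\ge\cdots$ be a partition of $n$, and write $\bar i=2n+1-i$. Let $w$ be the product of the cycle
$$1\mapsto2\mapsto\dots\mapsto a_1\mapsto\bar1\mapsto\bar2\mapsto\dots\mapsto\bar a_1\mapsto1$$
and the permutation of $[a_1+1,2n-a_1]$ defined in the same way by $a_2,a_3,\dots$.

These elements are minimal length representatives of the elliptic classes, the number of parts being even in type $D$. The elements of $\Phi(C)$ have Jordan blocks of sizes $2a_1,2a_2,\dots$. In type $B$ the same holds for their images under the bijective homomorphism $SO_{2n+1}\to Sp_{2n}$. See [L5, 1.6, 2.2, 2.3, 4.2].

**Proposition 2.2.** *For any partition, let $g$ be a unipotent isometry with Jordan blocks $2a_1,2a_2,\dots$, and let $V_*$ be a flag such that $V_*,gV_*$ have relative position $w$. Then $(g,V_*)$ is unique up to isometry.*

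*Proof.* We use induction on the number of parts. Put $a=a_1$ and let $v$ span $V_1$. By 2.1(a), $V_{i+1}=V_1\oplus gV_i$ for $i<a$, and $gV_a\not\subset v^\perp$. So $V_i=\langle v,gv,\dots,g^{i-1}v\rangle$ for $i\le a$. After scaling $v$, the numbers $c_j=(v,g^jv)$ satisfy
$$c_j=0\quad(|j|<a),\qquad c_a=1.$$
Since $(g-1)^{2a}=0$, these $2a$ consecutive values determine all the $c_j$. For the same reason, $X=\langle v,gv,\dots,g^{2a-1}v\rangle$ is $g$-stable.

The Gram matrix of these $2a$ vectors has zero diagonal blocks and unitriangular off-diagonal blocks. So they form a basis of $X$, and $X$ is nondegenerate. Also $Q(g^jv)=0$. Thus $(X,g,v)$ is determined up to isometry.

On $X^\perp$ the Jordan blocks of $g$ are $2a_2,2a_3,\dots$. Since $V_a^\perp=V_a\oplus X^\perp$, there is a flag $V'_*$ of $X^\perp$ with $V_{a+i}=V_a\oplus V_i'$. We have
$$V_{a+i}\cap gV_{a+j}=(V_a\cap gV_a)\oplus(V_i'\cap gV_j').$$
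So the relative position of $V'_*,gV'_*$ is the one attached to $a_2,a_3,\dots$, and the induction hypothesis applies. Finally, $V_*$ is determined by $g$, $v$ and $V'_*$. ∎

## 3. Exceptional groups in large characteristic

In this section $G$ is simply connected of exceptional type, $\mathfrak g$ is its Lie algebra, and $\mathbf k=\overline{\mathbf F}_p$ with $p$ large.

**Proposition 3.1.** *There is an element $g\in G$ with $N(g)=1$ which is semisimple or, for one class $C$ in type $E_8$, has unipotent part a root element.*

The proof occupies 3.2–3.8.

**3.2.** Fix a maximal torus $T$ and an element $w\in C$ of its Weyl group. Since $w$ is elliptic, its lifts $\dot w$ are all conjugate under $T$; they are semisimple. Let $m_1>m_2>\dots>m_k$ be the orders of the eigenvalues of $w$.

On the real span of the roots, choose generic complex-valued linear forms $\xi_i$ with $\xi_i\circ w=e^{2\pi\sqrt{-1}/m_i}\xi_i$. By Galois conjugation, a root killed by $\xi_i$ has no component in any eigenspace whose eigenvalue has order $m_i$. The *level* of a root $\alpha$ is the least $i$ with $\xi_i(\alpha)\ne0$. For this $i$ put
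$$m(\alpha)=m_i,\qquad \arg\alpha=\tfrac1{2\pi}\arg\xi_i(\alpha)\in\mathbf R/\mathbf Z.$$
Then $\arg w\alpha=\arg\alpha+1/m(\alpha)$. The roots with argument in $[0,\frac12)$ are the positive roots for a lexicographic order. Let $B=TU$ be the corresponding Borel subgroup.

(a) *With respect to $B$, we have $w\in C_{min}$.*

Clearly $l(w)=\sum_\alpha1/m(\alpha)$. Consider any positive system, defined by a linear form $x$, and let $e$ be the order of $w$. The function $j\mapsto x(w^j\alpha)$ on $\mathbf Z/e$ is orthogonal to the trigonometric polynomials of degree $<e/m(\alpha)$. So it changes sign at least $2e/m(\alpha)$ times, since otherwise one such polynomial, a product of sines, would have the same signs (the Sturm–Hurwitz argument). Summing over $\alpha$, the length of $w$ for this system is at least $\sum_\alpha1/m(\alpha)$. This proves (a).

Let $L_i\supset T$ be the Levi subgroup whose roots are those of level $>i$, so that $L_0=G$ and $L_k=T$. Put $B_i=B\cap L_i$, $\mathfrak l_i=\operatorname{Lie}L_i$ and $\mathfrak k_i=[\mathfrak l_i,\mathfrak l_i]$. Let $\mathfrak n_i$ be the ideal of $\mathfrak k_{i-1}$ generated by the root spaces of level $i$. Eigenvalues are always counted with multiplicity.

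**Lemma 3.3.** (a) *If $g\in B_{i-1}\dot wB_{i-1}$ and $g^{m_i}$ acts trivially on $\mathfrak n_i$, then $g$ is conjugate under $U\cap L_{i-1}$ to an element of $B_i\dot wB_i$.*

(b) *Suppose that the $m_i$-th powers of $g,g'\in L_i\dot w$ act trivially on $\mathfrak n_i$. If $g,g'$ have the same eigenvalues on $\mathfrak k_{i-1}$, then they have the same eigenvalues on $\mathfrak k_i$.*

*Proof.* Put $m=m_i$. For a half-open interval $I$ of length $\le\frac12$, the roots of level $i$ with argument in $I$ define a unipotent group $U_I$. Cutting $I$ in two gives a unique factorization of the elements of $U_I$. Any element of $L_i\dot w$ conjugates $U_I$ to $U_{I+1/m}$. The group $P=L_iU_{[0,1/2)}$ is parabolic in $L_{i-1}$.

After conjugation we have $g=ux$ with $u\in U_{[0,1/2)}$ and $x\in B_i\dot wB_i$. Suppose that $u\in U_{[0,b)}$ with $1/m<b\le\frac12$. Write $u=u'u''$ with $u'\in U_{[0,1/m)}$ and $u''\in U_{[1/m,b)}$. Then $g$ is conjugate to $(x^{-1}u''x)u'x$, where $x^{-1}u''x\in U_{[0,b-1/m)}$. Repeating this, we may assume that $u\in U_{[0,1/m)}$. Now
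$$g^m=u_0u_1\cdots u_{m-1}\,x^m,\qquad u_j=x^jux^{-j}\in U_{[j/m,(j+1)/m)}.$$
Write $u_0\cdots u_{m-1}=u^+u^-$ with $u^+\in U_{[0,1/2)}$ and $u^-\in U_{[1/2,1)}$, splitting the middle factor if $m$ is odd. Both $g^m$ and $x^m$ normalize $P$. Hence $u^-\in P$, that is, $u^-=1$. Its last factor $u_{m-1}$ is then $1$, so $u=1$. This proves (a).

In (b), both elements permute cyclically the $m$ summands $\operatorname{Lie}U_{[j/m,(j+1)/m)}$ of $\mathfrak l_{i-1}/\mathfrak l_i$. So their characteristic polynomial on this quotient is a power of $X^m-1$. Both act as $w$ on the centres of $\mathfrak l_{i-1}$ and $\mathfrak l_i$, and (b) follows. ∎

**Lemma 3.4.** *Let $v\in W$ be elliptic, with lift $\dot v$. Assume that $G$ is simply laced, or that $-1$ is a power of $v$, or that $v$ has order $3$. If $v^j\alpha=\alpha$ for a root $\alpha$ and some $j\geq1$, then $\dot v^j$ acts trivially on $\mathfrak g_\alpha$.*

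*Proof.* It suffices to treat one lift.

In the simply laced case, construct $\mathfrak g$ from the central extension of the root lattice by $\{\pm1\}$ [FLM, Ch. 6]. The root vectors $e_a$ are indexed by the elements $a$ lying over roots. A lift $\hat v$ of $v$ to the extension acts by $e_a\mapsto e_{\hat va}$, and this automorphism is $\operatorname{Ad}\dot v$ for some $\dot v$. Let $a$ lie over $\alpha$ and put $b=(\hat va)\cdots(\hat v^{j-1}a)$. Then $ab$ lies over a $v$-fixed vector, so $ab=\pm1$. Hence $ba=ab=\hat v(ab)=b\,\hat v^ja$, and $\hat v^ja=a$.

In the second case the orbit of $\alpha$ has even length $2i$, and $v^i\alpha=-\alpha$. An automorphism of $\mathfrak{sl}_2$ which exchanges the two root spaces is an involution.

In the third case $3\mid j$. The element $\dot v^3\in T^v$ has order dividing $3$. For the Tits lift it also has order dividing $2$. ∎

**3.5.** Fix $j\ge0$, and assume that $\dot w^{m_i}$ acts trivially on $\mathfrak k_{i-1}$ for all $i>j$. Then:

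(a) *any semisimple $g\in B_j\dot wB_j$ with the same eigenvalues as $\dot w$ on $\mathfrak k_j$ is conjugate under $U\cap L_j$ to an element of $T\dot w$.*

Indeed, for $j<k$ the eigenvalues show that $g^{m_{j+1}}$ acts trivially on $\mathfrak k_j$. So 3.3 replaces $j$ by $j+1$, and for $j=k$ there is nothing to prove.

If each $m_{i+1}$ divides $m_i$ and 3.4 applies to $w$, the assumption holds with $j=0$. Then (a) gives $N(\dot w)=1$.

By the list of characteristic polynomials of elliptic classes ([GP, Appendix B] or [L5, 4.3]), this leaves only the following cases. There is one class for each type named.

| $(m_1,m_2,\dots)$ | Type | Treated in |
|---|---|---|
| $(6,3,2)$ | $E_6,E_7,E_8$ | 3.6 |
| $(10,6,2)$ | $E_7,E_8$ | 3.7 |
| $(4,2)$ | $F_4$ | 3.7 |
| $(6,4,2)$ | $E_8$ | 3.8 |

**3.6.** In the case $(6,3,2)$ we again show that $N(\dot w)=1$. Let $g\in B\dot wB$ be conjugate to $\dot w$. By 3.4 and 3.3 we may assume that $g\in B_1\dot wB_1$, with the same eigenvalues as $\dot w$ on $\mathfrak k_1$.

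Let $\alpha$ be a root of $L_1$, normalized by $(\alpha,\alpha)=2$, and let $\beta$ be its component in $\ker(w+1)$. Then $(\alpha,w\alpha)=-1-(\beta,\beta)/2$ is an integer, so $\beta=0$ or $\beta=\alpha$. Thus $\mathfrak k_1=\mathfrak n_2\oplus\mathfrak k_2$. By 3.4, $\dot w^3$ is trivial on $\mathfrak n_2$ and $\dot w^2$ is trivial on $\mathfrak k_2$. So the eigenvalues of $g$ on $\mathfrak n_2$ have order $1$, $2$ or $3$.

Let $\mathfrak m$ be the $(-1)$-eigenspace of $g$ in $\mathfrak n_2$. It commutes with the eigenspaces of order $3$, because no eigenvalue has order $6$. So $\mathfrak m+[\mathfrak m,\mathfrak m]$ is an ideal on which $g$ and $g^{-1}$ agree. By the Bruhat decomposition, $w$ and $w^{-1}$ agree on its roots. But these roots lie in $\ker(w^2+w+1)$, so $\mathfrak m=0$.

Hence $g^3$ is trivial on $\mathfrak n_2$. Apply 3.3 with $i=2$, and then 3.5(a) with $j=2$.

**3.7.** In the cases $(10,6,2)$ and $(4,2)$ we move $\dot w$ along a one-parameter subgroup until its $m_1$-th power is central. Let $K$ be the derived group of $L_1$. We define elements $g_t=\dot v\mu(t)\in K\dot w$, where $\mu$ is a cocharacter of $K$ commuting with $\dot v$. We also choose $t_0,t_1$ such that $g_{t_0}=\dot w$ and $g_{t_1}^{m_1}$ is central.

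*Types $E_7,E_8$.* Write $w=-c'c$, where $c',c$ are Coxeter elements of the factors of a parabolic subgroup $A_4\times A_2$. The roots of $K$ are those orthogonal to $A_4$, so $K=SL_n$ with $n=3$ or $5$ respectively. Choose a lift $\dot v$ of $v=-c'$ which acts on $K$ by transpose inverse. By 3.4, $\dot v^{10}$ is central. The permutation matrix of $c$ is $\mu(t_0)$, where $t_0$ has order $3$ and $\mu$ is a cocharacter of $SO_n$ with eigenvalues $t,1,\dots,1,t^{-1}$. Take $t_1$ of order $5$.

*Type $F_4$.* Here $-w$ is a Coxeter element of a parabolic subgroup $B_2$. We have $K=Sp_4$, and $w$ is $-1$ on the roots of $K$. So $\dot w=\dot v\mu(t_0)$, where $\dot v$ centralizes $K$, $t_0$ has order $4$, and $\mu(t)$ has eigenvalues $t,t,t^{-1},t^{-1}$. Let $x\in K$ lift a Coxeter element of $K$. Then $(\dot vx)^2$ lifts $-1\in W$, so $(\dot vx)^4=1$ by 3.4. Hence $\dot v^4=x^{-4}=\mu(-1)$. Take $t_1$ of order $8$.

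For $t=t_0,t_1$, the eigenvalues of $g_t$ on the nonzero $\mu$-weight spaces of $\mathfrak k_1$ differ from $1$. They are among $\pm t^{\pm1},-t^{\pm2}$ in the first case, and are $t^{\pm2}$ in the second. The centralizer of $g_t$ in $K$ is connected by Steinberg's theorem [St, 8.1]. So it is the same subgroup $D\subset Z_K(\mu)$ for both values of $t$.

Put $B_K=B\cap K$. For a Borel subgroup $B'={}^xB_K$ of $K$, where $x\in K$, put $\Omega(B')=xB_K\dot wB_Kx^{-1}$. Let $X_t=\{B';\ g_t\in\Omega(B')\}$. We claim:

(a) *$X_{t_1}$ is a single $D$-orbit.*

The corresponding statement for $X_{t_0}$ follows from 3.5(a) with $j=1$, since $(T\cap K)\dot w$ is a single $(T\cap K)$-conjugacy class. By 1.2, $D$ has finite isotropy groups on $X_{t_0}$ and $X_{t_1}$. So over a finite field of definition, each $F$-stable orbit has $|D^F|$ rational points. It suffices to show that $|X_{t_0}^F|=|X_{t_1}^F|$.

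Let $Z_K(\mu)U_\mu$ be the parabolic subgroup of $K$ defined by $\mu$. For $t=t_0,t_1$, the $U_\mu^F$-conjugates of $g_t$ fill $g_tU_\mu^F$, since $D\cap U_\mu=1$. Hence
$$|U_\mu^F|\,|X_t^F|=\sum_{B'=F(B')}|g_tU_\mu^F\cap\Omega(B')|.$$
Each $B'$ contains a maximal torus of this parabolic subgroup. So it meets $\mu(t_1/t_0)U_\mu$, in a coset of the connected group $B'\cap U_\mu$. Right multiplication by a rational point of this coset preserves $\Omega(B')$ and carries $g_{t_0}U_\mu^F$ to $g_{t_1}U_\mu^F$. This proves (a).

Put $g=g_{t_1}$. We next claim:

(b) *any conjugate $g'$ of $g$ in $B\dot wB$ is $B$-conjugate to a $K$-conjugate of $g$ lying in $B_K\dot wB_K$.*

By 3.3 we may assume that $g'\in B_1\dot wB_1$, with the same eigenvalues as $g$ on $\mathfrak k_1$. In type $F_4$, $g'$ acts on $K$ by an element $a\in K_{ad}=SO_5$; put $n=5$. In types $E_7,E_8$, $g'^5$ acts as an outer involution of $SL_n$. As $n$ is odd, this involution is $K$-conjugate to transpose inverse. So, up to $K$-conjugacy, $g'$ acts as $\dot va$ with $a\in SO_n$ and $a^5=1$. Its eigenvalues of odd order are those of $a$ on $\mathfrak{so}_n$.

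In every case $a$ has the same eigenvalues on $\mathfrak{so}_n$ as $\operatorname{diag}(\lambda,1,\dots,1,\lambda^{-1})$, where $\lambda$ (equal to $t_1^2$ or $t_1$) has order $4$ or $5$. This determines $a$ up to conjugacy. For $n=3$ it is clear. For $n=5$, exactly one pair of roots is trivial on $a$, and it suffices to see that this pair is short. If it were long, the other roots would take values $z^{\pm1},z^{\pm2}$, and these cannot all lie in $\{\lambda^{\pm1}\}$.

Thus $g'$ is $K$-conjugate to an element of $gZ$, where $Z$ is the centre of $L_1$. The group $Z$ is connected. This is clear if $G$ has trivial centre; in type $E_7$, the group $Z/Z^0$ is a quotient of the centres of both $G$ and $K$, of orders $2$ and $3$. Since $w$ is elliptic, $gZ$ is a single $Z$-conjugacy class. So after conjugation by $Z$, the element $g'$ is $K$-conjugate to $g$. It then lies in $K\dot w\cap B_1\dot wB_1=B_K\dot wB_K$. This proves (b).

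Together, (a) and (b) give $N(g)=1$.

**3.8.** In the case $(6,4,2)$, write $w=-c'c$ with $c'c$ in a parabolic subgroup $D_4\times A_2$. Here $c$ is a Coxeter element of $A_2$, and $c'\in W(D_4)$ has square $-1$ on the span of $D_4$. We show:

(a) *the pairs $(g,B')$ with $B'\in\mathcal B_g^w$ and $g^4$ a root element form exactly one $G$-orbit.*

For such a $g$ we then have $N(g)=1$, and its unipotent part is a root element.

*Existence.* Identify the subgroup of type $A_2$ with $SL_3$. Choose a lift $\dot v$ of $-c'$ acting on it by transpose inverse. By 3.4, $\dot v^4=1$. Put
$$J=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad M=(1+E_{13})J.$$
We may take $\dot w=J\dot v$. The element $g=M\dot v$ satisfies
$$g^4=(M\,{}^tM^{-1})^2=\begin{pmatrix}1&0&0\\-1&2&1\\1&-1&0\end{pmatrix},$$
which is a transvection. Moreover $g\in U_\alpha\dot w$ for a root subgroup $U_\alpha$. Conjugating by a power of $\dot w$ makes $\alpha$ positive, and then $g\in B\dot wB$.

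*Uniqueness.* Let $Y$ be the variety of all $(z,(B'_j)_{j\in\mathbf Z})$ with $z$ a root element, $B'_j\xrightarrow{w}B'_{j+1}$ and $B'_{j+4}={}^zB'_j$. A pair in (a) gives the point $(g^4,({}^{g^j}B'))$ of $Y$.

No root is orthogonal to $D_4\times A_2$, and $72$ roots are orthogonal to $A_2$. So $m(\alpha)=6$ for $168$ roots and $m(\alpha)=4$ for the rest. It follows that $l(w)=46$ and $l(w^2)=92$, and that $\alpha,w^2\alpha,w^4\alpha$ never all have the same sign. The last fact says that the Borel subgroup opposed to $B$ and containing $T$ is between ${}^{\dot w^2}B$ and ${}^{\dot w^4}B$. In other words,
$$w_0=w\cdot w\cdot x,\qquad w^2=x\cdot y,$$
with lengths adding, where $l(x)=28$ and $l(y)=64$.

Inserting a Borel subgroup $B''$ between $B'_2$ and $B'_4$ therefore identifies $Y$ with
$$\{(z,B'_0,B'');\ B'_0\xrightarrow{w_0}B''\xrightarrow{y}{}^zB'_0\}.$$
The first condition is open, and the class of root elements has dimension $58$. So $Y$ is irreducible of dimension $58+120+64=\dim G-6$.

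The isotropy group $A$ of a point of $Y$ lies in the torus $B'_0\cap B''$. By 1.1(b), $\pi_{B'_0}$ embeds it in $T^{w^4}=T^c$. This group is a torus of dimension $6$: indeed $1-c$ maps the weight lattice of $E_8$, which is its root lattice, onto the direct summand spanned by the roots of $A_2$. It follows that every orbit is open in $Y$. So $Y$ is a single orbit and $A$ is a torus of dimension $6$.

Thus any two pairs in (a) can be conjugated so as to give the same point of $Y$. If they are $(g,B')$ and $(g',B')$, then $g^{-1}g'\in A$. Now $g$ normalizes $A$ and, by 1.1(b), acts on it as $w$. Since $w$ is elliptic, $gA$ is a single $A$-conjugacy class. This proves (a), and with it Proposition 3.1. ∎

## 4. Proof of Theorem 0.2

**4.1.** The assertion depends only on the adjoint group and is compatible with products, so we may assume that $G$ is almost simple, in any convenient isogeny type.

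It is enough to treat $\mathbf k=\overline{\mathbf F}_p$ for one prime $p$. Indeed, 1.5 then gives all primes, and extension of scalars gives all fields of positive characteristic. By 0.4(b), in good characteristic the theorem says that the pairs $(g,B)$ with $g$ unipotent, $\dim Z(g)=l(w)$ and $B\in\mathcal B_g^w$ form one orbit. This is a first-order statement about $\mathbf k$, so it passes from large $p$ to $p=0$.

**4.2.** In type $A$, take for $w$ the cycle $1\mapsto2\mapsto\dots\mapsto n\mapsto1$. The flags in $\mathcal B_g^w$ are those of the form $V_i=\langle v,\dots,g^{i-1}v\rangle$ with $v$ a cyclic vector. A unipotent matrix together with a cyclic vector is unique up to conjugacy, which gives the theorem.

In types $B,C,D$, take $p=2$; type $B$ reduces to type $C$ as in 2.1. The variety $\mathfrak B_w^{\Phi(C)}$ is nonempty by 1.5, and any two of its points are related by an isometry, by 2.2. In type $D$, the variety $\mathcal B$ is one of the two $G$-orbits of flags. The isometry preserves this orbit, so it lies in $G$.

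In the exceptional types, take $G$ adjoint and $p$ large. Proposition 3.1, applied to $G^*$, gives $g=su$ with $N(g)=1$. Either $u=1$, or $u=\exp e$ is a root element in type $E_8$. In the latter case $[e,[e,\mathfrak g]]\subset\mathbf ke$, and this property is inherited by $\operatorname{Lie}Z(s)$. So $u$ is a root element of the simply laced group $Z(s)$. In both cases $u$ is special, and 1.7 applies. Theorem 0.2 is proved. ∎
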